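\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}[]{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\J}{\widehat{J}}
\newcommand{\eL}{\mathsf{L}}
\newcommand{\eS}{\mathsf{S}}
\newcommand{\eR}{\mathsf{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Gaps of the Colored Jones Polynomial]{Walks Between Strands and the Gaps of the Colored Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Armond showed that the lowest term of the $N$-th colored Jones polynomial of a positive braid knot is followed by $N-1$ zero coefficients. For each $N$ we determine exactly which coefficients vanish for all positive braid knots. Their number is asymptotic to $\frac{2\sqrt6}{3}N^{3/2}$. We also solve the same problem for positive braid knots with no trefoil summand.
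\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ and an integer $N\geq2$, let $J'_K(N)$ be the $N$-th colored Jones polynomial. We normalize it to be $1$ on the unknot, and so that $J'_K(2)=q+q^3-q^4$ for the positive trefoil. When $K$ is the closure of a positive braid with $m$ strands and $c$ crossings, put
$$\J_K=q^{-(N-1)(c-m+1)/2}J'_K(N).$$
By counting walks along the braid, Armond \cite{a} proved that $\J_K\in1+q^N\mathbb Z[q]$. Thus the coefficients of $q,\ldots,q^{N-1}$ vanish for every positive braid knot. In this paper we find all the coefficients with this property.

The answer involves the two quadratic functions
$$D(k)=\frac{k(k+4)}8,\qquad E(k)=\frac{k(k+1)}6.$$
For an integer $d\geq0$, let $\kappa_0(d)$ be the least integer $k\geq0$ with $d\leq D(k)$. A \emph{decomposition} of $d$ is an expression
$$d=d_0+E(k_1)+\cdots+E(k_r)$$
in integers, with $r\geq0$, $d_0\geq0$, $k_i\geq2$ and $k_i\not\equiv1\pmod3$. Its \emph{parts} are $k_1,\ldots,k_r$ and its \emph{size} is $\kappa_0(d_0)+k_1+\cdots+k_r$. Let $\kappa(d)$ be the least size of a decomposition of $d$. Lemma~\ref{greedy} gives a simple recursion for $\kappa$. The first values are
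$$\begin{array}{c|ccccccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
\kappa_0(d)&2&3&4&4&5&6&6&7&7&8&8&8&9&9&10\\
\kappa(d)&2&3&4&4&5&6&6&7&7&8&8&8&9&9&9
\end{array}$$
Every exponent can be written uniquely as $kN-d$ with $0\leq d<N$.

\begin{theorem}
\label{vanishing}
Let $K$ be a positive braid knot, $N\geq2$ and $0\leq d<N$. The coefficient of $q^{kN-d}$ in $\J_K$ is zero for all $k<\kappa(d)$.

If $K$ has no trefoil as a connected summand, then this coefficient is zero for all $k<\kappa_0(d)$.
\end{theorem}

\begin{theorem}
\label{sharp}
Let $N\geq2$ and $0\leq d<N$. For every $k\geq\kappa(d)$ there is a positive braid knot $K$ such that the coefficient of $q^{kN-d}$ in $\J_K$ is not zero.

If $k\geq\kappa_0(d)$, then $K$ can be chosen with no trefoil summand.
\end{theorem}

Armond's zeros are the case $k=1$ of Theorem~\ref{vanishing}. For $N=7$, say, the positive exponents which never occur are
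$$1,\ldots,6,\qquad 8,\ldots,12,\qquad 15,\ldots,18,\qquad 22,\ 23,\qquad 29.$$
We have $\kappa(d)=\sqrt{6d}+O(d^{1/4})$, so in general the number of such exponents is
$$\sum_{d=1}^{N-1}(\kappa(d)-1)=\frac{2\sqrt6}3N^{3/2}+O(N^{5/4}).$$
For knots with no trefoil summand it is $\frac{4\sqrt2}3N^{3/2}+O(N)$.

Later runs of zeros were found by Champanerkar and Kofman \cite{ck} for positive braids containing a full twist, where $(1-q^N)\J_K=1+O(q^{m(N-1)+1})$. Armond's theorem was extended to the existence of a tail for adequate links in \cite{a2}, and to the colored HOMFLY polynomial of positive braids in \cite{v}. These two results concern the first block of coefficients. For $N=2$ the next coefficients were studied by Stoimenow \cite{sto} and Ito \cite{i}.

Garoufalidis and L\^e \cite{gl} proved stability to all orders for alternating links, and announced it for positive links. Park \cite{p1} constructed the related Gukov--Manolescu series for positive braid knots and showed that its coefficients are polynomials; see also \cite{osss}. Stability with polynomial limits gives a $k$-th run of zeros for a fixed knot and large $N$, with constants depending on the knot. Theorems~\ref{vanishing} and~\ref{sharp} give the exact runs, for all positive braid knots at once and for every $N$. We do not treat links.

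\subsection{Plan of paper}
Section~\ref{walks} expresses $\J_K$ as a sum over stacks of walks, and section~\ref{traces} proves this formula. Single terms of the sum need not obey Theorem~\ref{vanishing}. In section~\ref{words} we therefore choose a suitable braid word, and in section~\ref{degrees} we cancel terms and bound the degrees of those that remain. Theorems~\ref{vanishing} and~\ref{sharp} are proved in sections~\ref{posbraids} and~\ref{sharpness}.

\section{Walks}
\label{walks}

Fix $N\geq2$ and write
$$n=N-1,\qquad t=q^{-1},\qquad x=q^N,\qquad y=q^n=xt.$$
Thus $x^kt^d=q^{kN-d}$. Let $[a]=1+t+\cdots+t^{a-1}$. The factorials $[a]!$, binomials $\qb ar$ and trinomials $\qb a{l,s,r}$ are formed from these.

Let $\beta$ be a positive word in $\sigma_1,\ldots,\sigma_{m-1}$, with $m\geq2$, whose closure is a knot $K$. The occurrences of $\sigma_i$ are the crossings of \emph{column} $i$. No column is empty. Read $\beta$ cyclically, and draw the following directed edges from each crossing of column $i$:
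\begin{itemize}
\item an $\eL$-edge to the next crossing of column $i-1$, if $i>1$;
\item an $\eS$-edge to the next crossing of column $i$;
\item an $\eR$-edge to the next crossing of column $i+1$, if $i<m-1$.
\end{itemize}
An edge \emph{wraps} if it passes the end of the word.

\begin{definition}
A \emph{walk} $\gamma$ is a closed directed path with exactly one wrapping edge. Its $\eL$- and $\eR$-edges are its \emph{turns}. Let $\Lambda(\gamma)$ be the set of crossings which $\gamma$ leaves by an $\eL$- or $\eS$-edge, and $P(\gamma)$ the set which it leaves by an $\eS$- or $\eR$-edge. These sets have the same size, called the \emph{cost} of $\gamma$.
\end{definition}

These walks run between the strands, whereas those of \cite{a} run along them.

\begin{definition}
A \emph{stack} $\phi$ assigns a nonnegative integer to each edge, so that the incoming and outgoing totals agree at every crossing. Let $l_v,s_v,r_v$ be its values on the $\eL$-, $\eS$- and $\eR$-edges leaving $v$, a missing edge having value $0$. The \emph{height} $M(\phi)$ is the sum of $\phi$ over the wrapping edges, and the \emph{cost} is $k(\phi)=\sum_v(l_v+s_v)$. The sign and weight of $\phi$ are
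$$\sgn(\phi)=(-1)^{\sum_v s_v},\qquad
W_\phi(t)=t^{k(\phi)-M(\phi)}\prod_vt^{\binom{s_v}2}\qb{l_v+s_v+r_v}{l_v,s_v,r_v}.$$
\end{definition}

A stack of height $M$ splits into walks $\gamma_1,\ldots,\gamma_M$ as follows. At the start of the word, place a token in column $i$ for each unit of $\phi$ on a wrapping edge which ends in that column. Number the tokens from left to right. When a crossing $v$ is read, the first $l_v$ tokens of its column move one column left, the next $s_v$ stay, and the last $r_v$ move one column right. The tokens remain in order, so each finishes in the column where it began and traces out a walk. The resulting family is \emph{ordered}, in the following sense.
\begin{quote}
The indices of the walks through any crossing form an interval. In this interval the walks leaving by $\eL$ come first, then those leaving by $\eS$, then those leaving by $\eR$.
\end{quote}
A subfamily of an ordered family is ordered.

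For an ordered family with costs $k_1,\ldots,k_M$, put $I_{gh}=|\Lambda(\gamma_g)\cap P(\gamma_h)|$ for $g<h$, and define its \emph{degree} to be
\begin{equation}
\label{degree}
\sum_g(k_g-1)+\sum_{g<h}I_{gh}.
\end{equation}
Every walk has positive cost, so $W_\phi$ is a polynomial in $t$. Its factor at $v$ has degree $l_vs_v+l_vr_v+s_vr_v+\binom{s_v}2$, which is the number of pairs $g<h$ with $v\in\Lambda(\gamma_g)\cap P(\gamma_h)$. Hence $\deg W_\phi$ equals \eqref{degree}. Since $I_{gh}\leq\min(k_g,k_h)\leq(k_g+k_h)/2$, we get
\begin{equation}
\label{crude}
\deg W_\phi\leq\tfrac12(M(\phi)+1)k(\phi)-M(\phi).
\end{equation}

\begin{theorem}
\label{formula}
With the notation above,
\begin{equation}
\label{sum}
(1-q^N)\J_K=\sum_{M(\phi)\leq mn/2}\sgn(\phi)\,x^{k(\phi)}W_\phi(t)\bigl(1-x^mt^{2M(\phi)+m-1}\bigr).
\end{equation}
\end{theorem}

This is a form of the known expansion of the colored Jones polynomial in traces of Lawrence's representations \cite{l}. Park \cite{p2} obtains these representations, and the Gukov--Manolescu series, from a closely related count of flow loops. We include a proof in our conventions. The next lemma allows us to discard the high stacks. Put
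$$\rho=\tfrac12N(N+1)+2.$$

\begin{lemma}
\label{truncation}
Suppose $\beta=\beta_1\beta_2$, where both $\beta_1$ and $\beta_2$ contain every generator. Then the sum of the terms of \eqref{sum} with $M(\phi)\geq N+2$ lies in $q^\rho\mathbb Z[q]$.
\end{lemma}

Both proofs are in section~\ref{traces}.

\begin{example}
\label{trefoil}
The word $\sigma_1^3$ has one walk, of cost $3$, and one stack of each height $M$. Its weight is $t^{2M+3\binom M2}=t^{E(3M)}$, and $E(3M)+2M+1=E(3M+2)$. So for the trefoil, $(1-q^N)\J_K$ is
$$\theta=\sum_{M=0}^{N-1}(-1)^M\bigl(x^{3M}t^{E(3M)}-x^{3M+2}t^{E(3M+2)}\bigr).$$
This is the source of the function $E$.
\end{example}

\section{Quantum Traces}
\label{traces}

We first recall the $R$-matrix description of $\J_K$. Let $V$ be the $N$-dimensional irreducible module of quantum $\mathfrak{sl}_2$. A basis of $V^{\otimes m}$ is indexed by the \emph{states} $b\in\{0,\ldots,n\}^m$. The \emph{level} of $b$ is $|b|=\sum b_h$. The generator $\sigma_h$ changes only $(b_h,b_{h+1})$. Its matrix entry from $(i,j)$ to $(i',j')$ is zero unless $i+j=i'+j'$ and $j'\leq i$, and is then
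\begin{equation}
\label{R}
R(i,j;i',j')=\qb i{j'}(yt^j)^{j'}(yt^j;t)_{i-j'},
\end{equation}
where $(z;t)_a=\prod_{0\leq g<a}(1-zt^g)$. This is the matrix of \cite[Sections 2.2 and 3.2]{p1} with $q$ inverted, a scalar removed and the basis rescaled. For random walk interpretations of such matrices see \cite{b,cp}. For a linear combination $X$ of braids, put
$$\tau(X)=\sum_{b\,:\,b_1=0}q^{|b|}X(b,b).$$
We use the following standard facts; see \cite[Section 2.2]{p1} and \cite{rj}.
\begin{enumerate}
\item $\tau(\beta)=\J_K$, and $(1-q^N)\tau(X)=(1-q)\sum_bq^{|b|}X(b,b)$.
\item $V^{\otimes m}=\bigoplus_{0\leq M\leq mn/2}H_M\otimes U_M$, where the irreducible module $U_M$ has one basis vector at each of the levels $M,\ldots,mn-M$, and braids act on the factors $H_M$.
\item The full twist acts on $H_M$ by the scalar $q^{M(mn+1-M)}$.
\end{enumerate}
The scalars in (3) are distinct, so the projection $\Pi_M$ onto the $M$-th summand is a polynomial in the full twist. If $T_M$ is the trace of $\beta$ on $H_M$, then (1) and (2) give
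\begin{equation}
\label{character}
(1-q^N)\tau(\beta\Pi_M)=(q^M-q^{mn+1-M})T_M=q^M(1-x^mt^{2M+m-1})T_M.
\end{equation}

Let $0<q<1$ be real, and put $\pi(b)=\prod_hy^{hb_h}(y;t)_{b_h}/[b_h]!$, a positive number. By \eqref{R}, $\pi(b)\sigma_h(b,b')=\pi(b')\sigma_h(b',b)$. Conjugation by the diagonal matrix $\sqrt\pi$ therefore makes every generator symmetric, and it does not change $\tau$. The new entries are
\begin{equation}
\label{order}
\sqrt{R(i,j;i',j')R(i',j';i,j)}=O\bigl(q^{(j(n-i)+j'(n-i'))/2}\bigr)\quad\text{as }q\to0.
\end{equation}
In particular, reversing a word does not change its trace at any level.

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $M\leq mn/2$, and let $Z_M$ be the trace of $\beta$ on the states of level $M$. By (2), $Z_M=T_0+\cdots+T_M$.

Step 1: We may drop the restriction $b_h\leq n$ when computing $Z_M$ from \eqref{R}. Indeed, one strand of a crossing changes its label from $i$ to $j'\leq i$. The other changes from $j$ to $i'$, and \eqref{R} vanishes if $j\leq n<i'$. Since $K$ is a knot, in a nonzero term of the trace either all labels are at most $n$ or all exceed $n$. The second case is impossible at level $M$.

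Step 2: On the enlarged set of states of level $M$, consider the functions $u_h=q^{b_1+\cdots+b_h}$, so that $u_0=1$ and $u_m=q^M$. The use of these functions is borrowed from Markov duality for vertex models \cite{cp}. The product $\prod_{h=1}^m\prod_{0\leq g<b_h}(u_{h-1}-t^gu_h)$ vanishes at every state of level $M$ except $b$. Comparing dimensions, we may identify the functions on these states with the polynomials of degree at most $M$ in $u_1,\ldots,u_{m-1}$.

We use the $t$-binomial identity
\begin{equation}
\label{newton}
X^a=\sum_p\qb apY^{a-p}\prod_{0\leq g<p}(X-t^gY).
\end{equation}
With $X=1$ it shows that the entries \eqref{R} sum to $1$ over $j'$. We also have
$$\qb i{j'}\prod_{0\leq g<p}(t^{j'}-t^g)=\qb{i-p}{j'-p}\prod_{0\leq g<p}(t^i-t^g),$$
and hence
$$\sum_{j'}R(i,j;i',j')\prod_{0\leq g<p}(t^{j'}-t^g)=(yt^j)^p\prod_{0\leq g<p}(t^i-t^g).$$
Let $\sigma_h$ act on functions by $(\sigma_hf)(b)=\sum_{b'}\sigma_h(b,b')f(b')$. This action commutes with multiplication by the variables other than $u_h$. The last formula says that it sends $\prod_{g<p}(u_h-t^gu_{h+1})$ to $y^p\prod_{g<p}(u_{h-1}-t^gu_h)$. Using \eqref{newton} and expanding the product, we find
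$$u_h^a\longmapsto\sum_{l+s+r=a}(-1)^st^{\binom s2}y^{l+s}\qb a{l,s,r}u_{h-1}^lu_h^su_{h+1}^r.$$

Step 3: Compute the trace in the basis of monomials. As reversal does not change the trace, we may apply the letters in the order in which they are read. Terms involving the constants $u_0$ or $u_m$ lower the degree and do not contribute. The remaining terms in degree $M'$ are indexed by the stacks of height $M'$, the exponent of $u_h$ being the number of tokens in column $h$. Since $y=xt$,
$$Z_M=\sum_{M(\phi)\leq M}\sgn(\phi)\,x^{k(\phi)}t^{M(\phi)}W_\phi(t).$$
Thus $q^MT_M=\sum_{M(\phi)=M}\sgn(\phi)x^{k(\phi)}W_\phi$. Now sum \eqref{character} over $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{truncation}]
Let $\Pi=\sum_{M\geq N+2}\Pi_M$. The sum in question is the Laurent polynomial $(1-q^N)\tau(\beta_1\Pi\beta_2)$. Work with real $q$ and the symmetric generators. The full twist equals its reverse, so it is symmetric. Hence $\Pi$ is an orthogonal projection. It vanishes at the levels below $N+2$. Writing $e_b$ for the basis vectors, we obtain
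$$|\tau(\beta_1\Pi\beta_2)|\leq\sum_{b_1=0,\ |b|\geq N+2}q^{|b|}\,\|\beta_1^Te_b\|\,\|\beta_2e_b\|.$$

We claim that both norms are $O(q^{n(n+1)/4})$. Consider a sequence of states which starts at $b$ and follows a word containing every generator. Regard a state as a placement of balls on the $m$ places, numbered from left to right. Fix $g\leq n$. Ball $g$ starts at a place $h\geq2$. If it never moves, it is at the right-hand place of a crossing $\sigma_{h-1}$. If it moves, it is at the right-hand place of a crossing just before or just after that crossing. At such a moment the left-hand place holds at most $g-1$ balls. So ball $g$ contributes at least $(n-g+1)/2$ to the sum of the exponents in \eqref{order}. Summing over $g$ proves the claim.

The lemma follows, because $N+2+n(n+1)/2=\rho$.
\end{proof}

\section{Reduced Words}
\label{words}

For $2\leq i\leq m-1$, let $w_i$ be the cyclic word formed by the crossings of columns $i-1$ and $i$. It lists the crossings along the $i$-th Seifert circle. Two words on the same crossings with the same $w_i$ have the same closed diagram, and we call them \emph{equivalent}. A \emph{syllable} of $w_i$ is a maximal run of crossings from one column. A \emph{singleton} is a syllable of length one.

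\begin{definition}
Let $2\leq i\leq m-2$, and write $z,a,b$ for $\sigma_{i-1},\sigma_i,\sigma_{i+1}$. Three consecutive crossings $a_1,a_2,a_3$ of column $i$ form a \emph{neck} if
$$w_i=a_1\,z^\epsilon\,a_2\,z\,a_3a^{e-1}\,z^\nu,\qquad
w_{i+1}=a_1\,b^{\epsilon'}a_2\,b\,a_3a^{e-1}\,b^{\nu'},$$
where $\epsilon,\epsilon'\in\{0,1\}$ and $e,\nu,\nu'\geq1$.
\end{definition}

\begin{definition}
A positive word whose closure is a knot is \emph{reduced} if $m=2$ and it has at least five crossings, or if $m\geq3$ and the following hold.
\begin{itemize}
\item[(R1)] Every $w_i$ has at least four syllables.
\item[(R2)] No $w_i$ with four syllables has singletons in both columns.
\item[(R3)] Neither $w_2$ nor $w_{m-1}$ consists of six singletons.
\item[(R4)] Every neck has $\epsilon=\epsilon'=0$ and $\nu'=1$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{reduce}
Every positive braid knot is a connected sum of positive trefoils and of knots which are related by mutations to closures of reduced words.
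\end{lemma}

\begin{proof}
We begin with a destabilization. Suppose that a strand of a positive word $\beta$ runs from place $i$ to place $j>i$ and moves right at each of its crossings. Deleting it leaves a positive word $\beta'$ on $m-1$ strands. Put $\delta_i=\sigma_i\cdots\sigma_{m-1}$. The strand passes on the same side at all its crossings, so $\beta=\delta_i\beta'\delta_j^{-1}$. This is conjugate to
$$\beta'\delta_j^{-1}\delta_i=\beta'\delta_i(\sigma_{j-1}\cdots\sigma_{m-2})^{-1},$$
which destabilizes to the positive word $\beta'\sigma_i\cdots\sigma_{j-2}$.

We now induct on $m$, and for fixed $m$ on the number of crossings in columns $1$ and $m-1$. The case $m\leq2$ is clear, the unknot being the empty sum. Let $m\geq3$. The reflection $\sigma_i\mapsto\sigma_{m-i}$ preserves the closure, and we use it freely. Symbols such as $X_{\leq i}$ and $Y_{\geq i}$ denote words in the indicated columns.

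If $w_i$ has two syllables, then $\beta$ is equivalent to $X_{\leq i-1}Y_{\geq i}$. Its closure is a connected sum of closures of positive braids on fewer strands.

If (R2) fails for $w_i$, the two singletons are adjacent. Up to reflection, $\beta$ is equivalent to $Y_{\geq i}\,\sigma_{i-1}\sigma_i\,X_{\leq i-1}$. The strand starting at place $i-1$ only moves right, so we can destabilize.

If a neck has $\epsilon=1$, then $\beta$ is equivalent to
$$Y_{\geq i+1}\;a\,z\;X'_{\leq i-2}\,Y'_{\geq i+1}\;a\,z\,b\,a^e\;X_{\leq i-1}.$$
The strand starting at place $i-1$ meets only the first displayed $z$, the second $a$, and the displayed $b$. It moves right each time, so we can destabilize. The case $\epsilon'=1$ is the reflection of this one.

If $w_2$ consists of six singletons, then $m\geq4$, since $(\sigma_1\sigma_2)^3$ does not close to a knot. After commutations we can replace $\sigma_1\sigma_2\sigma_1$ by $\sigma_2\sigma_1\sigma_2$. This lowers the number of crossings in the outer columns. The same applies to $w_{m-1}$.

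We may therefore assume (R1)--(R3), and that all necks have $\epsilon=\epsilon'=0$. Consider a neck in column $i$ with $\nu'\geq2$. The word is equivalent to $a^2zb\,a^eX_{\leq i-1}Y_{\geq i+1}$. If $e$ were even, its permutation would preserve $\{1,\ldots,i\}$. So $e$ is odd, and $e\geq3$ by (R2). A circle separating the crossings of columns $\leq i$ from the others meets the diagram in four points. Rotate its inside through a half turn in the plane. This mutation changes $w_{i+1}$ from $a^2b\,a^eb^{\nu'}$ to $a^eb\,a^2b^{\nu'}$ and leaves the other $w_j$ alone.

The mutation preserves (R1)--(R3), and column $i$ no longer has a neck. The only other column affected is $i+1$. A neck there would require a singleton of column $i$ in $w_{i+1}$, and there is none. Repeating this step gives (R4).
\end{proof}

\begin{lemma}
\label{split}
A reduced word is equivalent to a word $\beta_1\beta_2$ in which both factors contain every generator.
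\end{lemma}

\begin{proof}
The crossings of column $i$ cut the annulus between Seifert circles $i$ and $i+1$ into at least two cells. Draw an arrow from each cell to each cell of the next column with which it shares an arc. Every cell lies on a directed path from column $1$ to column $m-1$, and such a path has one cell in each column. So no single cell meets all of these paths. By Menger's theorem, two of them are disjoint. They give two disjoint arcs which avoid the crossings and meet each Seifert circle once. Cutting along these arcs divides the diagram into two braids, each with a crossing in every column.
\end{proof}

\section{Cancellation and Degrees}
\label{degrees}

Throughout this section $x$ and $t$ are independent variables. We shall prove the following bound.

\begin{theorem}
\label{bound}
Let $\beta$ be reduced and $M\geq0$. Every monomial $x^kt^d$ of
$$\sum_{M(\phi)=M}\sgn(\phi)\,x^{k(\phi)}W_\phi(t)\bigl(1-x^mt^{2M+m-1}\bigr)$$
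satisfies $0\leq d\leq D(k)$.
\end{theorem}

The main inequality is the next lemma. It holds for any word, and it resembles Mantel's bound for the number of edges of a triangle-free graph.

\begin{lemma}
\label{turns}
Consider an ordered family of $M$ walks with total cost $k$. If each walk has at least four turns, then the degree of the family is at most
$$\tfrac12\bigl((M+1)k-M^2\bigr)=D(k)-\tfrac18(k-2M)^2.$$
\end{lemma}

\begin{proof}
Put $\omega(g)=\min(g-1,M-g)$. Fix a crossing $v$ met by the family. Suppose that $l$, $s$ and $r$ walks leave it by $\eL$, $\eS$ and $\eR$, and let $p=l+s+r$. Suppose that $\alpha$ indices precede the interval of walks through $v$ and $\alpha'$ follow it. The number of pairs $g<h$ such that $v$ lies in exactly one of $\Lambda(\gamma_g)$ and $P(\gamma_h)$ is
\begin{align*}
C_v&=\tbinom r2+(r+s)\alpha+\tbinom l2+(l+s)\alpha'\\
&=s(\alpha+\alpha')+\sum_{i=0}^{r-1}(\alpha+i)+\sum_{i=r+s}^{p-1}(\alpha'+p-1-i).
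\end{align*}
For $0\leq i<p$ let $H(i)=\omega(\alpha+1+i)=\min(\alpha+i,\alpha'+p-1-i)$. The map $i\mapsto p-1-i$ takes the interval $[r,r+s)$ to $[l,l+s)$ and changes $H$ by at most $|\alpha-\alpha'|$. Therefore
$$C_v\geq s(\alpha+\alpha')+\sum_{i\notin[r,r+s)}H(i)\geq\sum_{i\notin[l,l+s)}H(i).$$
The last expression is the sum of $\omega(g)$ over the walks $\gamma_g$ which turn at $v$. Adding over $v$ gives
$$\sum_{g<h}(k_g+k_h-2I_{gh})\geq4\sum_g\omega(g)=4\Bigl\lfloor\frac{(M-1)^2}4\Bigr\rfloor\geq M(M-2).$$
So $2\sum I_{gh}\leq(M-1)k-M(M-2)$. Substitute this in \eqref{degree}.
\end{proof}

To deal with walks having fewer turns, we cancel certain $\eS$-edges. For the rest of the section, $\beta$ is reduced.

\begin{definition}
The \emph{left count} and \emph{right count} of an $\eS$-edge $v\to v'$ in column $i$ are the numbers of crossings of columns $i-1$ and $i+1$ between $v$ and $v'$. The edge is \emph{forbidden} if one of its counts is at least $2$, or if it is the edge $a_2\to a_3$ of a neck. A walk or stack is \emph{allowed} if it uses no forbidden edge.
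\end{definition}

The cancellation rests on an inclusion--exclusion formula of the kind used in $q$-rook theory \cite{gr}. Put $c_s(e_1,e_2)=t^{\binom s2}\qb{e_1}s\qb{e_2}s[s]!$.

\begin{lemma}
\label{rook}
Let $e_1,e_2,f_1,f_2$ be nonnegative integers with $e_1+f_1\leq p$ and $e_2+f_2\leq p$. Then
$$\sum_{s,s'}(-1)^{s+s'}c_s(e_1,e_2)\,c_{s'}(f_1,f_2)\,[p-s-s']!=\sum_\pi t^{\operatorname{inv}(\pi)}.$$
Here $\pi$ runs over the $p\times p$ permutation matrices whose upper left $e_1\times e_2$ corner and lower right $f_1\times f_2$ corner are zero. In particular, the left side has degree at most $\deg[p]!$.
\end{lemma}

\begin{proof}
We claim that for $e_1,e_2\geq1$, and fixed $f_1,f_2$, both sides satisfy
$$Z(p;e_1,e_2)=Z(p;e_1-1,e_2)-t^{e_1-1}[e_2]\,Z(p-1;e_1-1,e_2-1).$$
For the left side this follows from $\qb{e_1}s=\qb{e_1-1}s+t^{e_1-s}\qb{e_1-1}{s-1}$. For the right side, a matrix counted by $Z(p;e_1-1,e_2)$ but not by $Z(p;e_1,e_2)$ has an entry $1$ at $(e_1,j)$ for some $j\leq e_2$. This entry takes part in $(e_1-1)+(j-1)$ inversions. Its row and column miss the lower right corner, and deleting them is a bijection onto the matrices counted by $Z(p-1;e_1-1,e_2-1)$.

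By symmetry the same recursion holds in $f_1,f_2$. When both corners are empty, both sides equal $[p]!$. The lemma follows by induction.
\end{proof}

\begin{lemma}
\label{cancellation}
The stacks of given height and cost can be divided into classes, each containing one allowed stack $\psi$, so that the sum of $\sgn(\phi)W_\phi$ over the class of $\psi$ has degree at most $\deg W_\psi$.
\end{lemma}

\begin{proof}
An $\eS$-edge $v\to v'$ with positive right count has a \emph{right detour} $v\to w\to v'$, consisting of an $\eR$-edge and an $\eL$-edge. We call $w$ its apex. Left detours are defined in the same way. Give a forbidden edge its right detour if its right count is at least $2$ or if it belongs to a neck. Otherwise give it its left detour.

Step 1: The chosen detours have no edges in common. A right detour is determined by its apex, and so by either of its edges. The same is true of left detours. Suppose then that a chosen right detour $v\to w\to v'$ shares an edge with a chosen left detour.

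If they share $v\to w$, then the edge replaced by the left detour has left count $1$, contrary to our choice. If they share $w\to v'$, then the left detour replaces the $\eS$-edge leaving $w$, and $v\to v'$ has right count $1$. So $v\to v'$ belongs to a neck, say in column $i$. By (R4), $w_{i+1}=a^2b\,a^eb$, and no crossing of column $i-1$ separates the two letters of $a^2$. If $i+1=m-1$, the strand at place $m$ would close up after passing through $ba^2b$. As $K$ is a knot, column $i+2$ exists. By (R1) and (R2) for $w_{i+2}$, both $\eS$-edges of column $i+1$ have right count at least $2$. They were given their right detours, a contradiction.

Step 2: Given a stack $\phi$, move its value on each forbidden edge onto the chosen detour. The result is an allowed stack $\psi$ of the same height and cost, and we put $\phi$ in the class of $\psi$. By Step 1, a member of this class is obtained by choosing, independently for each detour, how much to move back.

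Fix a crossing $v$, and let $p$ be the total of $\psi$ through $v$. Let $e_1,e_2$ be the values of $\psi$ on the first and second edges of the chosen right detour with apex $v$, or zero if there is none. Define $f_1,f_2$ likewise for the left detour. Then $e_1+f_1\leq p$ and $e_2+f_2\leq p$. Moving back $s$ and $s'$ units from these detours lowers the total through $v$ by $s+s'$ and changes no other total. The product of the trinomials in a weight is the product of the factorials of these totals, divided by the factorials of the values on the edges. So the signed weight is multiplied by
$$(-1)^{s+s'}c_s(e_1,e_2)\,c_{s'}(f_1,f_2)\,[p-s-s']!\,/\,[p]!.$$
The sum over the class is $\sgn(\psi)W_\psi$ times the product over $v$ of the sums of these factors. By Lemma~\ref{rook}, each of those sums is a rational function of degree at most $0$.
\end{proof}

\begin{lemma}
\label{short}
Let $\gamma$ and $\gamma'$ be allowed walks.

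a) The cost of $\gamma$ is at least $2$. It is at least $3$ if $\gamma$ has two turns, and at least $4$ if $\gamma$ has none.

b) If $\gamma$ has two turns and cost $3$, then $\Lambda(\gamma')\not\subset P(\gamma)$ and $P(\gamma')\not\subset\Lambda(\gamma)$.
\end{lemma}

\begin{proof}
If $m=2$, the only walk has cost at least $5$. Let $m\geq3$.

Part a: The number of turns is even, and a walk with at least four turns has cost at least $2$. A walk with fewer turns lies in two adjacent columns. Consider any allowed walk in two adjacent columns, and suppose that their word $w_j$ has $2p$ syllables. A turn leads to the first crossing of the next syllable. An $\eS$-edge is either an \emph{inner step}, within a syllable, or a \emph{jump}, from the last crossing of a syllable over the next syllable. Each syllable that is visited is entered at its first crossing, and only singletons can be jumped over. Counting syllables gives
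\begin{equation}
\label{cost}
\text{cost}=p+\text{number of inner steps}.
\end{equation}

If $p=2$, then by (R2) every jump starts in a syllable of length at least $2$, and so is preceded by an inner step. With two turns there is one jump and the cost is at least $3$. With no turns there are two jumps and the cost is at least $4$.

If $p\geq3$ the cost is at least $3$. A walk with no turns and cost $3$ forces each $w_j$ containing its column to consist of six singletons. This contradicts (R3) in an outer column, and (R4) in any other.

Part b: By the same count, a walk with two turns and cost $3$ has one of two forms. Here $a$ and $b$ stand for its two columns, in either order.
\begin{itemize}
\item[(I)] The word is $a_1\,b^{\epsilon'}a_2\,b\,a_3a^{e-1}\,b_*b^{\nu'-1}$ with $\epsilon'\in\{0,1\}$, and $\gamma$ is $a_1\to a_2\to a_3\to b_*\to a_1$.
\item[(II)] The word is $a_1\,b_0\,a_2a^{e-1}\,b_1\,a_0\,b_2b^{f-1}$, and $\gamma$ is $a_1\to a_2\to b_1\to b_2\to a_1$.
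\end{itemize}
We show that $\Lambda(\gamma')\subset P(\gamma)$ is impossible. The other claim follows by exchanging left and right, since we do not use the condition $\nu'=1$ of (R4). Note that all the crossings of $\gamma'$ in its rightmost column belong to $\Lambda(\gamma')$. Let $a$ be column $i$.

We first make an observation. Suppose that $\Lambda(\gamma')$ has at most three elements, all in column $i$. By part a, $\gamma'$ has a turn. So $i\geq2$, and $\gamma'$ lies in columns $i-1$ and $i$ and has no $\eS$-edge in column $i-1$. It cannot jump over a syllable of column $i$ in $w_i$. Hence every such syllable begins with a member of $\Lambda(\gamma')$. Write $z=\sigma_{i-1}$.

Suppose $\gamma$ has form (I) with $b$ to the right of $a$. Then $P(\gamma)=\{a_1,a_2,a_3\}$. By the observation, $w_i=a_1z^\epsilon a_2z^\eta a_3a^{e-1}z^\nu$, and $\epsilon,\eta\leq1$ because $\gamma$ is allowed. By (R1), at least two of $\epsilon,\eta,\nu$ are nonzero. If $\eta=0$ or $\nu=0$, then $z^\epsilon$ and one of $a_1,a_2$ are singletons, contrary to (R2). So $a_1,a_2,a_3$ form a neck, and $\gamma$ uses a forbidden edge.

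Suppose $\gamma$ has form (I) with $b$ to the left of $a$. Then $P(\gamma)=\{a_1,a_2,b_*\}$. By part a, $\Lambda(\gamma')$ contains $a_1$ or $a_2$, so column $i$ is the rightmost column of $\gamma'$. If $\gamma'$ leaves $a_1$ or $a_2$ by an $\eL$-edge, it arrives at a crossing between $a_1$ and $a_3$, which it must leave by an $\eR$-edge. So however it continues, $\gamma'$ reaches $a_3$. But $a_3\notin P(\gamma)$.

Finally suppose $\gamma$ has form (II). This form is symmetric in $a$ and $b$, so we may take $b$ to the right of $a$. Then $P(\gamma)=\{a_1,a_2,b_1\}$. If $b_1\in\Lambda(\gamma')$, then $\gamma'$ goes on to $b_2$, directly or through $a_0$. Then $b_2\in\Lambda(\gamma')$, which is impossible. Otherwise $\Lambda(\gamma')=\{a_1,a_2\}$. The observation and (R1) give $w_i=a_1\,z\,a_2a^e\,z^\nu$ with $\nu\geq1$, contrary to (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
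By Lemma~\ref{cancellation}, it is enough to show that an allowed stack of height $M$, cost $k$ and degree $d$ satisfies
\begin{equation}
\label{two}
d\leq D(k),\qquad d+2M+m-1\leq D(k+m).
\end{equation}
We use the elementary facts
\begin{equation}
\label{additive}
D(k'+k'')=D(k')+D(k'')+\tfrac14k'k'',\qquad k'-1<D(k').
\end{equation}

Let the \emph{core} consist of those walks of the stack which have cost at most $3$ and at least four turns. If $\gamma_g$ and $\gamma_h$ are not both in the core, then $I_{gh}\leq k_gk_h/4$. Indeed, if one of them has cost at least $4$, this follows from $I_{gh}\leq\min(k_g,k_h)$. Otherwise, by Lemma~\ref{short}, one has two turns and cost $3$, the other has some cost $k'\leq3$, and $I_{gh}\leq k'-1\leq3k'/4$. Apply Lemma~\ref{turns} to the core, and add the other walks one at a time using \eqref{degree} and \eqref{additive}. This proves the first inequality of \eqref{two}.

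For the second, observe that $d+2M+m-1$ is the value of \eqref{degree} after we add a formal member of cost $m$ which has $I=2$ with every walk. If $2\leq mk_g/4$ for all $g$, the same argument applies.

Otherwise $m=3$ and some walk has cost $2$. By \eqref{cost}, $w_2$ has four syllables. The walks outside the core have cost at least $3$, so they do satisfy $2\leq mk_g/4$. It is therefore enough to treat the core together with the formal member. Each core walk passes through the first crossings of all four syllables and makes at most one inner step. Suppose there are $M'$ core walks, that $s_j$ of them make an inner step in the $j$-th syllable, and let $e=\sum s_j$. The core has cost $2M'+e$ and degree
$$d'=M'+e+\sum_{j=1}^4\Bigl(s_j(M'-s_j)+\binom{s_j}2\Bigr)\leq M'+eM'+\frac e2-\frac{e^2}8.$$
Expanding, we get
$$8\bigl(D(2M'+e+3)-d'-2M'-2\bigr)\geq(2M'-e-1)^2+(e+2)^2\geq0,$$
as required.
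\end{proof}

\section{Positive Braids: Proof of Theorem 1}
\label{posbraids}

Let $\Gamma_0$ be the set of integers $kN-d$ with $0\leq d<N$ and $k\geq\kappa_0(d)$. Define $\Gamma\supset\Gamma_0$ in the same way with $\kappa$ in place of $\kappa_0$. We must show that the exponents of $\J_K$ lie in $\Gamma$, and in $\Gamma_0$ if $K$ has no trefoil summand.

If $k,d\geq0$ are integers with $d\leq D(k)$ or $d=E(k)$, then
\begin{equation}
\label{sixth}
d\leq k(k+2)/6.
\end{equation}
This is checked directly for $k\leq3$, and $D(k)\leq k(k+2)/6$ for $k\geq4$. The inequality \eqref{sixth} is preserved by adding pairs $(k,d)$. Call a pair of nonnegative integers $(k,d)$ \emph{basic} if either $d<N$ and $d\leq D(k)$, or $k<3N$ and $d=E(k)$. Pairs of the first kind give the elements of $\Gamma_0$, and pairs of the second kind give the terms of $\theta$ in Example~\ref{trefoil}.

\begin{lemma}
\label{arith}
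a) If $j>(N-1)^2$ or $j\geq\rho$, then $j\in\Gamma_0$.

b) If $0\leq k<3N$ and $N\leq d\leq k(k+2)/6$, then $kN-d\in\Gamma_0$.

c) If $(k,d)$ is a sum of basic pairs and $d\geq N$, then $kN-d\in\Gamma_0$.
\end{lemma}

\begin{proof}
Part a: Suppose $j=kN-d\geq0$ is not in $\Gamma_0$, where $0\leq d<N$. Then $d>D(k)$. Since $D(k)>k-1$, we have $k\leq d\leq N-1$, and so $j\leq k(N-1)\leq(N-1)^2$. Since also $D(k)>2k-5$, we have $d\geq2k-4$. Thus $k\leq(N+3)/2$, and $j\leq k(N-2)+4\leq\rho-1$.

Part b: Replacing $(k,d)$ by $(k-1,d-N)$ preserves \eqref{sixth}, because $(2k+1)/6\leq N$. So we may assume $N\leq d<2N$. Then
$$d-N\leq\frac{d-1}2\leq\frac{k(k+2)}{12}-\frac12\leq\frac{k(k+2)-3}8=D(k-1).$$

Part c: Basic pairs satisfy \eqref{sixth} and $d\leq kN/2$, and so do their sums. If $k<3N$, use part b. Otherwise $kN-d\geq3N^2/2$, and part a applies.
\end{proof}

Since $D(k')+D(k'')\leq D(k'+k'')$, part c shows that $\Gamma_0$ is closed under addition. It also shows that $kN-d\in\Gamma$ for every sum $(k,d)$ of basic pairs. Indeed, if $d<N$, the summands give a decomposition of $d$ of size at most $k$.

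For $N=2$ we have $\Gamma_0=\Gamma=\{0,2,3,4,\ldots\}$, and Theorem~\ref{vanishing} is Armond's theorem. Let $N\geq3$.

Suppose first that $K$ is the closure of a reduced word. By Lemma~\ref{split} we may assume that Lemma~\ref{truncation} applies to this word. Then by Lemma~\ref{arith}a, the stacks of height at least $N+2$ together contribute to \eqref{sum} only exponents in $\Gamma_0$.

Let $x^kt^d$ be a monomial in the total contribution of the stacks of some height $M\leq N+1$. By Theorem~\ref{bound}, $0\leq d\leq D(k)$. If $k<3N$, then $kN-d\in\Gamma_0$, by definition when $d<N$ and by Lemma~\ref{arith}b otherwise. Now let $k\geq3N$. The estimate \eqref{crude}, together with $M+m-1\leq(N+2)m/2$, gives $d\leq(N+2)k/2$. Hence
$$kN-d\geq\tfrac32N(N-2)>(N-1)^2,$$
and again $kN-d\in\Gamma_0$.

So the exponents of $(1-q^N)\J_K$ lie in $\Gamma_0$. As $N\in\Gamma_0$, so do those of $\J_K$.

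Now let $K$ be any positive braid knot. The polynomial $\J_K$ is multiplicative under connected sum. By a theorem of Morton and Traczyk \cite{mt}, mutation does not change the colored Jones polynomials of a knot. So Lemma~\ref{reduce} gives
$$\J_K=\theta^r(1-q^N)^{-r}f,$$
where the exponents of $f$ lie in $\Gamma_0$, and $r=0$ if $K$ has no trefoil summand. Every exponent on the right comes from a sum of basic pairs, and hence lies in $\Gamma$. This proves Theorem~\ref{vanishing}. \qed

\section{Sharpness: Proof of Theorem 2}
\label{sharpness}

We first realize the least element of $\Gamma_0$ in each residue class modulo $N$. Let $\ell=N^2$, and let $K_0$ be the closure of
$$\sigma_2^{2\ell+1}\sigma_1^{2\ell+1}\sigma_3^{2\ell+1}\sigma_2^{2\ell}\sigma_1^{2\ell}\sigma_3^{2\ell}.$$
The permutation is a $4$-cycle, so $K_0$ is a knot. Cromwell \cite{cr} proved that a closed positive braid whose diagram is not visibly a connected sum is prime. So $K_0$ is prime. Its genus is greater than one, and it therefore has no trefoil summand. Put $f_0=(1-q^N)\J_{K_0}$.

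\begin{lemma}
\label{witness}
For $0\leq d<N$, the coefficient of $q^{\kappa_0(d)N-d}$ in $f_0$ is not zero.
\end{lemma}

\begin{proof}
This is clear for $d=0$. Let $d\geq1$, $k=\kappa_0(d)$ and $j=kN-d$. Then $D(k-1)<d\leq D(k)$. Also $2\leq k\leq d+1\leq N$, so that $j\leq N^2-N+1$. We use \eqref{sum}, in which $M\leq2N-2$ and $x^4t^{2M+3}$ is a positive power of $q$.

Step 1: The only monomial contributing to $q^j$ is $x^kt^d$. By \eqref{crude}, a stack of cost at least $2\ell$ gives only exponents at least $\ell>j$. In a stack of smaller cost, no walk can follow $\eS$-edges through a whole block of the word and beyond it. So each walk has exactly four turns, and passes through the first crossings of both $\sigma_2$-blocks. In particular $\sgn(\phi)=(-1)^{k(\phi)}$, and Lemma~\ref{turns} applies.

Put $k_1=4N-5$. If such a stack has $k(\phi)\geq k_1$, its exponents are at least
$$k(\phi)\Bigl(N-\frac{M+1}2\Bigr)+\frac{M^2}2\geq k_1N-D(k_1)=2N^2-2N-\frac58>j.$$
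The remaining monomials $x^{k'}t^{d'}$ have $k'\leq4N-2$. They satisfy $0\leq d'\leq D(k')$, by Lemma~\ref{turns} and the inequality $2M+3<k(\phi)+4=D(k(\phi)+4)-D(k(\phi))$. One that contributes to $q^j$ has $(k',d')=(k+i,d+iN)$ with $i\geq0$. Up to $4N-2$, consecutive values of $D$ differ by less than $N$. So $i\geq1$ would give
$$d+N\leq D(k+1)=D(k-1)+\tfrac12(k+2)<d+k,$$
contrary to $k\leq N$.

The coefficient we want is thus $(-1)^k$ times the coefficient of $t^d$ in
\begin{equation}
\label{difference}
\sum_{k(\phi)=k}W_\phi-\sum_{k(\psi)=k-4}t^{2M(\psi)+3}W_\psi.
\end{equation}

Step 2: Each negative term of \eqref{difference} is dominated by its own positive term. Let $\lambda$ be the walk of cost $2$ in columns $1,2$, and $\mu$ the walk of cost $2$ in columns $2,3$. The map $\psi\mapsto\psi^+=\psi+\lambda+\mu$ is injective and raises the cost by $4$. Let $M=M(\psi)$, and let $Q$ and $Q^+$ be the products of the trinomials of $\psi$ and $\psi^+$. Then
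$$W_{\psi^+}-t^{2M+3}W_\psi=t^e\bigl(Q^+-t^{2M+1}Q\bigr)$$
for some $e$. Raising a lower index of a trinomial does not decrease any coefficient, so the coefficients satisfy $Q^+_i\geq Q_i$. At the first crossing of each $\sigma_2$-block the degree of the trinomial rises by at least $M+1$. Hence $\Delta=\deg Q^+-\deg Q\geq2M+2$.

Products of Gaussian binomials have symmetric and unimodal coefficients \cite{sta}. Symmetry gives $Q^+_{i+\Delta}\geq Q_i$, and unimodality then gives $Q^+_{i+2M+1}\geq Q_i$. So $W_{\psi^+}$ dominates $t^{2M+3}W_\psi$ coefficient by coefficient, and it has strictly larger degree.

Step 3: For one stack the inequality at $t^d$ is strict. Let $M=\lfloor k/2\rfloor$ and $l=\lceil M/2\rceil$, and take $\phi=l\lambda+(M-l)\mu$. If $k$ is odd, change one copy of $\lambda$ so that it follows one $\eS$-edge in the first $\sigma_1$-block. Then
$$W_\phi=t^{k-M}{\qb Ml}^2[l]^{k-2M},\qquad\deg W_\phi=\lfloor D(k)\rfloor.$$
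Put $\delta=\lfloor D(k)\rfloor-d$. Then $\delta\leq\lfloor D(k)\rfloor-\lfloor D(k-1)\rfloor-1$. This bound equals $M-l$ for even $k$, and $l-1\leq M-l$ for odd $k$. The binomial $\qb Ml$ is symmetric and counts partitions in an $l\times(M-l)$ box. So the coefficient of $t^d$ in $W_\phi$ is the coefficient $F_\delta$ of $z^\delta$ in
$$F=(1-z)^{2M-k}\prod_{i\geq1}(1-z^i)^{-2}.$$
The coefficients of $F$ are positive and strictly increasing.

If $\phi=\psi^+$, then $W_\psi$ is a power of $t$ times ${\qb{M-2}{l-1}}^2[l-1]^{k-2M}$. Its coefficients, read from the top, are bounded by those of $F$. The polynomial $t^{2M(\psi)+3}W_\psi$ has smaller degree than $W_\phi$, so its coefficient at $t^d$ is less than $F_\delta$. Whether or not $\phi$ has the form $\psi^+$, the coefficient of $t^d$ in \eqref{difference} is therefore positive.
\end{proof}

To pass from $\kappa_0$ to $\kappa$, we need to understand the decompositions of least size. For $d\geq1$, let $g=g(d)$ be the largest integer with $g\not\equiv1\pmod3$ and $E(g)\leq d$. Comparing with the next such integer gives
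\begin{equation}
\label{remainder}
0\leq d-E(g)\leq2g/3.
\end{equation}
Together with \eqref{sixth}, this proves the estimate $\kappa(d)=\sqrt{6d}+O(d^{1/4})$ used in the introduction.

\begin{lemma}
\label{greedy}
If $\kappa(d)<\kappa_0(d)$, then every decomposition of $d$ of size $\kappa(d)$ has exactly one part equal to $g=g(d)$. Consequently, for all $d\geq1$,
$$\kappa(d)=\min\bigl(\kappa_0(d),\ g+\kappa(d-E(g))\bigr).$$
\end{lemma}

\begin{proof}
Take a decomposition of size $k=\kappa(d)<\kappa_0(d)$. Let $a$ be its largest part, and put $r=k-a$. We have $d>k(k+4)/8$, while $d_0\leq\kappa_0(d_0)(k+4)/8$ and $E(k_i)\leq k_i(a+1)/6$. So $(a+1)/6>(k+4)/8$, that is,
$$a\geq3r+9.$$
In particular $a$ occurs only once.

Suppose that $a<g$. Put $w=g-a$, $u=r-w$ and $d'=d-E(g)$. Applying \eqref{sixth} to the rest of the decomposition gives
$$6d'+w(2a+w+1)=6(d-E(a))\leq r(r+2).$$
This forces $w<r$, so $u\geq1$, and it can be rewritten as
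$$6d'+w(2a-2u-1)\leq u(u+2).$$
The decomposition $d=d'+E(g)$ has size at least $k=g+u$. Thus $d'>D(u-1)$, which says that $u(u+2)<8d'+3$. Using $2a-2u-1\geq2$ and \eqref{remainder}, we get
$$2g-2u-3\leq w(2a-2u-1)<2d'+3\leq\tfrac43g+3.$$
Hence $g<3u+9$. This contradicts $g>a\geq3r+9$.
\end{proof}

We now claim that for each $d$ with $0\leq d<N$ there is an $r\geq0$ such that the coefficient of $q^{\kappa(d)N-d}$ in $\theta^rf_0$ is not zero. If $\kappa(d)=\kappa_0(d)$, take $r=0$ and use Lemma~\ref{witness}.

Otherwise let $g=g(d)$ and $d'=d-E(g)$, so that $\kappa(d)=g+\kappa(d')$ and $g<3N$. By induction on $d$, some $r$ works for $d'$. Expand $\theta^{r+1}f_0$ by choosing a term from each factor. By Theorem~\ref{vanishing} and Example~\ref{trefoil}, each chosen term is given by a basic pair. Suppose that the product has exponent $\kappa(d)N-d$. This number is not in $\Gamma_0$, so by Lemma~\ref{arith}c the pairs add up to exactly $(\kappa(d),d)$. They therefore give a decomposition of $d$ of least size. By Lemma~\ref{greedy}, exactly one of the factors $\theta$ contributes its term $\pm x^gt^{E(g)}$. So the coefficient of $q^{\kappa(d)N-d}$ in $\theta^{r+1}f_0$ is $\pm(r+1)$ times that of $q^{\kappa(d')N-d'}$ in $\theta^rf_0$. This proves the claim.

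It remains to move up through each residue class. Let $j=kN-d$ with $k\geq\kappa(d)$. Choose $r$ as in the claim, except that if $k\geq\kappa_0(d)$ we choose $r=0$. Write $\theta^rf_0=\sum\alpha_iq^i$. In either case $\alpha_{j-iN}\neq0$ for some $i\geq0$.

Let $T$ be the torus knot $T(m,mh+1)$, the closure of $\sigma_1\cdots\sigma_{m-1}$ times $h$ full twists. Take $m\geq3$ with $mn\geq j$, and then take $h$ large. By \eqref{character} and fact (3) of section~\ref{traces}, we have $(1-q^N)\J_T\equiv1\pmod{q^{j+1}}$; compare \cite{ck}. The knot $T$ is prime and is not a trefoil.

Let $K$ be the connected sum of $K_0$, $r$ positive trefoils and $p$ copies of $T$. This is a positive braid knot, and it has no trefoil summand if $r=0$. Modulo $q^{j+1}$ we have $\J_K\equiv\theta^rf_0\,(1-q^N)^{-(p+r+1)}$. So the coefficient of $q^j$ in $\J_K$ is
$$\sum_{i\geq0}\alpha_{j-iN}\binom{p+r+i}i.$$
The binomials have distinct degrees in $p$, so this is a nonzero polynomial in $p$. It is nonzero for some $p\geq0$, which proves Theorem~\ref{sharp}. \qed

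\end{document}
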